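\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\HI}{\widehat{\bf HI}}
\newcommand{\DI}{D^{\mathrm I}}

\begin{document}
\title[On the universality of holomorphic isometric embeddings]{On the universality of holomorphic isometric embeddings of complex unit balls into bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mok, a holomorphic isometry from the complex unit ball $\B^n$ into a bounded symmetric domain is algebraic. We prove converses to this theorem.

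In the first part, we show that every irreducible projective variety of dimension $n\ge1$ is isomorphic to the Zariski closure, in the compact dual, of an isometrically embedded $\B^n$ in a type-$\mathrm I$ domain. One target and one isometric constant serve for all subvarieties of bounded degree in a given projective space. Thus the classification of these isometries contains the classification of projective varieties. We also show that a function holomorphic on the closed ball is an affine combination of the components of a holomorphic isometry if and only if it is algebraic.

In the second part, we allow arbitrary boundary singularities when $n=1$. We prove that a meromorphic function on the open unit disk is a rational function of the components of a holomorphic isometry if and only if it is algebraic.
\end{abstract}
\maketitle

\section{Introduction}
Calabi \cite{Ca53} proved that a holomorphic isometry into a complex space form is determined by the induced metric, up to a motion of the target. Holomorphic isometries between bounded symmetric domains were considered by Clozel-Ullmo \cite{CU03} in connection with modular correspondences. In \cite{Mk12}, Mok showed that every germ of such an isometry extends to a proper embedding with algebraic graph. If the source is irreducible of rank $\ge2$, the embedding is totally geodesic \cite{CU03,Mk12}. If the source is a complex unit ball, this is false, by Mok's examples in polydisks \cite{Mk12} and in irreducible domains of rank $\ge 2$ \cite{Mk16}.

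Much of the later work aims at classifying the isometries defined on balls; for the Poincar\'e disk, see \cite[Problem 3]{MN09} and \cite{Ng10}. Type-$\mathrm{IV}$ targets were treated by Chan-Mok \cite{CM17}, Xiao-Yuan \cite{XY20} and Upmeier-Wang-Zhang \cite{UWZ19}. Chan \cite{Ch18} extended the classification to four further domains of rank $2$, for balls of small dimension. Chan-Yuan \cite{CY19} described the isometries of the disk into the product of a disk and a ball. Recently, Ding-Yuan \cite{DY26} solved Mok's uniqueness problem for balls of maximal dimension in classical domains.

Let $\Omega\Subset\C^N$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with compact dual $X_c$. Let $g_\Omega$ be the invariant K\"ahler metric for which minimal disks have curvature $-2$. Following \cite{Ch18}, we write $\HI_k(\B^n,\Omega)$ for the set of holomorphic maps $f:\B^n\to\Omega$ with $f^*g_\Omega=kg_{\B^n}$. We call these maps \emph{holomorphic isometries} with \emph{isometric constant} $k$. To such a map we attach the field $\C(f)$ generated by its components, and the variety
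\[ Y_f:=\text{the Zariski closure of $f(\B^n)$ in $X_c$}. \]
By Mok's theorem, $Y_f$ is an irreducible projective variety of dimension $n$. Its isomorphism class is unchanged when $f$ is composed with automorphisms of $\B^n$ and $\Omega$.

The structure theorems of \cite{CM17} and \cite{Ch18} say that for $k=1$ and $k=2$, respectively, $Y_f$ is a component of a linear section of $X_c$ in its minimal embedding. The known constructions yield very special varieties. They give rational varieties in \cite{Mk16} and \cite{CY19}, linear sections of quadrics for type-$\mathrm{IV}$ targets, and linear sections of four other homogeneous spaces, with $n\le6$, in \cite{Ch18}. For $n\ge7$, every example that we know in the literature can be written with rational functions and square roots. One might therefore expect strong restrictions on $Y_f$ and $\C(f)$. We show that there are none when the target and the isometric constant are allowed to vary.

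Denote by $\DI_{p,q}$ the type-$\mathrm I$ domain of $p\times q$ matrices, and by $G(p,q)$ its compact dual. The main results of the first part are the following.

\begin{theorem}\label{T1}
For integers $M,d\ge1$ put
\begin{equation}\label{const}
L=\binom{M+2d}{M}-M-1,\qquad k=2^{L-1},\qquad p=2k,\qquad q=2k\binom{M+d}{M}.
\end{equation}
Let $Y\subset\PP^M$ be any irreducible projective variety of dimension $n\ge1$ and of degree $\le d$. Then there is $f\in\HI_k(\B^n,\DI_{p,q})$, holomorphic on a neighborhood of $\overline{\B^n}$, such that $Y_f$ is isomorphic to $Y$.
\end{theorem}

One can also prescribe the way in which $Y$ lies over the ball.

\begin{theorem}\label{T2}
Let $Y$ be an irreducible projective variety of dimension $n\ge 1$ and let $\pi:Y\to\PP^n$ be a finite morphism. Let $\sigma$ be a holomorphic section of $\pi$ over a neighborhood of $\overline{\B^n}$, with values in the smooth locus of $Y$. Then there is an integer $c$ with the following property. For all integers $k\ge c$, $p\ge k+c$ and $q\ge nk+c$, there is an embedding $j:Y\hookrightarrow G(p,q)$ such that $j\circ\sigma\in\HI_k(\B^n,\DI_{p,q})$.
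\end{theorem}

\begin{theorem}\label{T3}
Let $u$ be a $\C^l$-valued holomorphic map on a neighborhood of $\overline{\B^n}$. The following are equivalent:
\begin{enumerate}
\item the components of $u$ are algebraic functions of $z=(z_1,\ldots,z_n)$;
\item $u=A\circ f$ on $\B^n$ for some holomorphic isometry $f:\B^n\to\Omega\Subset\C^N$ and some affine map $A:\C^N\to\C^l$.
\end{enumerate}
When they hold, one can take $\Omega$ of type $\mathrm I$ and $f$ holomorphic on a neighborhood of $\overline{\B^n}$, with $\C(f)=\C(z,u)$.
\end{theorem}

\begin{corollary}\label{C1}\text{}
\begin{enumerate}
\item For each integer $\gamma\ge0$ there is one space $\HI_k(\B^1,\DI_{p,q})$ in which every compact Riemann surface of genus $\gamma$ occurs as some $Y_f$.
\item For each $n\ge1$, every finite transitive permutation group is the monodromy group of a holomorphic isometry of $\B^n$, regarded as an algebraic map on $\C^n$. In particular, in every dimension there are holomorphic isometries that cannot be expressed by radicals.
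\end{enumerate}
\end{corollary}

In the second part we remove the boundary hypothesis for the disk $\Delta=\B^1$.

\begin{theorem}\label{T4}
A meromorphic function on $\Delta$ is a rational function of the components of some holomorphic isometry $\Delta\to\Omega$ if and only if it is algebraic.
\end{theorem}

\begin{remark}\text{}
\begin{enumerate}
\item These results carry over to domains of types $\mathrm{II}$ and $\mathrm{III}$. One composes with the totally geodesic embeddings
\[ Z\longmapsto\begin{bmatrix}0&Z\\ \mp Z^T&0\end{bmatrix} \]
of $\DI_{p,q}$ into $D^{\mathrm{II}}_{p+q}$ and $D^{\mathrm{III}}_{p+q}$. They extend to embeddings of the compact duals, and multiply the isometric constant by $1$ and $2$, respectively.
\item Our isometric constants are large. We do not classify $\HI_k(\B^n,\Omega)$ for a fixed pair $(k,\Omega)$, and we say nothing about $k=1$. Theorem \ref{T1} shows that a classification for all pairs would have to account for all projective varieties and their moduli.
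\end{enumerate}
\end{remark}

The proofs start from a cancellation used in \cite{CM17} and \cite[Section 4]{Ch18}. The function $1-\|z\|^2-\|v\|^2+\|\Phi(z,v)\|^2$ reduces to $1-\|z\|^2$ on the variety $v=\Phi(z,v)$. In those papers $\Phi$ is a quadratic map dictated by a domain of rank $2$. The new point is that $\Phi$ may be an arbitrary polynomial map of small norm (Theorem \ref{embed}). For this we combine two familiar devices. One is exterior multiplication, which appears in Satake's totally geodesic embeddings \cite{Sa65} and, in the form of Clifford algebras, in determinantal representations of powers of quadrics \cite{NT12}. The other is the completion of a Hermitian identity by a sum of squares, as in the construction of proper maps between balls \cite{CD96}. Newton's method and the normalization argument of Artin-Mazur \cite{AM65} then bring the given algebraic data to the form $v=\Phi(z,v)$.

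\section{Preliminaries}
\subsection{Type-$\mathrm I$ domains}
We write $Z^*=\overline Z^T$. The domain $\DI_{p,q}$ consists of the matrices $Z\in M(p,q;\C)$ with $I-ZZ^*>0$. Its K\"ahler form is $-\sqrt{-1}\partial\overline\partial\log\det(I-ZZ^*)$. We identify $Z$ with the row space of $[I,Z]$ in the Grassmannian $G(p,q)$ of $p$-planes in $\C^{p+q}$. In particular, $\DI_{1,n}=\B^n$ and $G(1,n)=\PP^n$.

The \emph{block sum} $Z_1\oplus Z_2=\mathrm{diag}(Z_1,Z_2)$ extends to an embedding
\[ G(p_1,q_1)\times G(p_2,q_2)\hookrightarrow G(p_1+p_2,q_1+q_2). \]
Under block sums the pulled-back metrics add. Adjoining zero rows or columns also extends to an embedding of Grassmannians, and it preserves the metric.

\begin{lemma}\label{FE}
Let $f:\B^n\to M(p,q;\C)$ be holomorphic with $f(0)=0$ and $\det(I-ff^*)=(1-\|z\|^2)^k$. Then $f\in\HI_k(\B^n,\DI_{p,q})$.
\end{lemma}
\begin{proof}
The Hermitian matrix $I-ff^*$ is positive definite at $0$ and nowhere singular on $\B^n$. Hence it is positive definite on $\B^n$. Now apply $-\sqrt{-1}\partial\overline\partial\log$ to the given identity.
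\end{proof}

\begin{theorem}[Mok \cite{Mk12}]\label{Mok}
Every $f\in\HI_k(\B^n,\Omega)$ is a proper embedding, and its graph lies in an irreducible affine-algebraic subvariety of $\C^n\times\C^N$ of dimension $n$.
\end{theorem}

This gives the ``only if'' part of Theorem \ref{T4} and the implication $(2)\Rightarrow(1)$ in Theorem \ref{T3}.

\subsection{A norm on polynomial maps}
For a polynomial map $\Phi(\xi)=\sum_\alpha\Phi_\alpha\xi^\alpha$ from $\C^M$ to $\C^m$ and for $R>1$, set
\[ |\Phi|_R^2:=\sum_\alpha\frac{\alpha!}{|\alpha|!}R^{2|\alpha|}\|\Phi_\alpha\|^2. \]
This number does not change if $\Phi$ is regarded as a map of more variables. The monomials are orthogonal on the unit sphere, where $|\xi^\alpha|^2$ has mean value $\frac{\alpha!}{|\alpha|!}\binom{M-1+|\alpha|}{M-1}^{-1}$. Hence for $R<R'$ there is a constant $C=C(M,R,R')$ such that
\begin{equation}\label{sup}
|\Phi|_R\le C\sup_{\|\xi\|\le R'}\|\Phi(\xi)\|.
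\end{equation}

Write $1-\sqrt{1-t}=\sum_{j\ge1}c_jt^j$. The coefficients $c_j$ are positive and of order $j^{-3/2}$, and
\begin{equation}\label{cat}
c_1=\frac12,\qquad \sum_{i=1}^{j-1}c_ic_{j-i}=2c_j\quad(j\ge2).
\end{equation}
For $R>1$ we may therefore define $\varepsilon(R)>0$ by
\[ \varepsilon(R)^2:=\inf_{j\ge2}\;2c_j(R-1)R^{j+1}. \]
We call $\Phi$ \emph{admissible} if it has no constant or linear terms and $|\Phi|_R<\varepsilon(R)$ for some $R>1$.

\section{On K\"ahler metrics induced from type-$\mathrm I$ domains}
The aim of this section is the following embedding theorem.

\begin{theorem}\label{embed}
Let $\Phi:\C^M\to\C^m$ be admissible of degree $\le d$, where $d\ge1$, and let $k,p,q$ be given by \eqref{const}. Then there is an embedding $J:\PP^M\hookrightarrow G(p,q)$ with the following properties:
\begin{enumerate}
\item $J$ restricts to a polynomial map $\C^M\to M(p,q;\C)$ with $J(0)=0$;
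\item every monomial $\xi^\alpha$ with $1\le|\alpha|\le d$ is a constant multiple of an entry of $J(\xi)$;
\item for all $\xi\in\C^M$,
\[ \det\big(I-J(\xi)J(\xi)^*\big)=\big(1-\|\xi\|^2+\|\Phi(\xi)\|^2\big)^k. \]
\end{enumerate}
\end{theorem}

\subsection{A determinantal identity}
Let $L\ge1$ and $k=2^{L-1}$. For $\chi\in\C^L$, let $\theta=\theta(\chi)$ be the $2k\times2k$ matrix of exterior multiplication by $\chi$ in the standard orthonormal basis of $\bigwedge\C^L$. It is linear in $\chi$, its diagonal entries vanish, and
\begin{equation}\label{CAR}
\theta^2=0,\qquad\theta\theta^*+\theta^*\theta=\|\chi\|^2I.
\end{equation}
These relations show that $\theta$ has rank exactly $k$ when $\chi\ne0$. For $x=(x_1,\ldots,x_K)\in\C^K$ define
\[ F(x,\chi):=\big[\,\theta,\ x_1(I-\theta),\ \ldots,\ x_K(I-\theta)\,\big]\in M(2k,2k(K+1);\C). \]

\begin{lemma}\label{det}
We have $\det(I-FF^*)=\big((1-\|x\|^2)^2-\|\chi\|^2\big)^k$.
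\end{lemma}
\begin{proof}
Since $\theta^2=0$, we have $\det(I+\theta)=1$ and
\begin{equation}\label{row}
(I+\theta)F=[\,\theta,\ x_1I,\ \ldots,\ x_KI\,].
\end{equation}
Therefore
\begin{align*}
(I+\theta)(I-FF^*)(I+\theta)^*&=(I+\theta)(I+\theta^*)-\theta\theta^*-\|x\|^2I\\
&=(1-\|x\|^2)I+\theta+\theta^*.
\end{align*}
The Hermitian matrix $\theta+\theta^*$ has trace $0$, and its square is $\|\chi\|^2I$ by \eqref{CAR}. So half of its $2k$ eigenvalues equal $\|\chi\|$ and the other half equal $-\|\chi\|$. The formula follows.
\end{proof}

The number of components of $\chi$ is unrestricted. Thus any sum of squares may be subtracted from $(1-\|x\|^2)^2$, at the cost of increasing $k$.

\subsection{Completion by a sum of squares}
\begin{lemma}\label{SOS}
Let $\Phi$ be admissible of degree $\le d$. There are polynomial maps $x(\xi)$ and $\chi(\xi)$ such that
\begin{equation}\label{complete}
\big(1-\|x(\xi)\|^2\big)^2-\|\chi(\xi)\|^2=1-\|\xi\|^2+\|\Phi(\xi)\|^2.
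\end{equation}
The components of $x$ are positive multiples of the monomials of degrees $1,\ldots,d$, each taken once. The components of $\chi$ form a basis of the span of the monomials of degrees $2,\ldots,2d$.
\end{lemma}
\begin{proof}
Choose $R>1$ with $|\Phi|_R<\varepsilon(R)$. Put $a_j=c_jR^{1-j}$ and $P(t)=\sum_{j=1}^da_jt^j$. Since $a_1=\frac12$, we can write
\[ (1-P(t))^2-(1-t)=\sum_{j=2}^{2d}b_jt^j. \]
For $d<j\le2d$ the coefficient $b_j$ comes from $P^2$ alone and is positive. For $2\le j\le d$, the relation \eqref{cat} gives
\[ b_j=2c_jR^{2-j}-2c_jR^{1-j}=2c_j(R-1)R^{1-j}\ge\varepsilon(R)^2R^{-2j}. \]

Let $x_\alpha=(a_{|\alpha|}|\alpha|!/\alpha!)^{1/2}\xi^\alpha$ for $1\le|\alpha|\le d$, so that $\|x\|^2=P(\|\xi\|^2)$. Let $\mu$ be the column vector of the monomials $\xi^\alpha$ with $2\le|\alpha|\le2d$. Let $D$ be the diagonal matrix with entries $b_{|\alpha|}|\alpha|!/\alpha!$, and write $\Phi=B\mu$ with $B$ constant. Then
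\[ (1-\|x\|^2)^2-(1-\|\xi\|^2)-\|\Phi\|^2=\mu^*(D-B^*B)\mu. \]
The square of the Hilbert-Schmidt norm of $BD^{-1/2}$ is
\[ \sum_{2\le|\alpha|\le d}\frac{\alpha!}{|\alpha|!}\frac{\|\Phi_\alpha\|^2}{b_{|\alpha|}}\le\frac{|\Phi|_R^2}{\varepsilon(R)^2}<1. \]
Hence $D-B^*B$ is positive definite, and we take $\chi=(D-B^*B)^{1/2}\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{embed}}
\begin{proof}[Proof of Theorem \ref{embed}]
Take $x$ and $\chi$ from Lemma \ref{SOS}. They have $K=\binom{M+d}{M}-1$ and $L$ components, respectively. Set $J(\xi)=F(x(\xi),\chi(\xi))$. Then (1) is clear. Property (2) holds because the diagonal entries of $x_i(I-\theta)$ equal $x_i$. Property (3) follows from Lemma \ref{det} and \eqref{complete}. By (2), $J$ is an injective immersion on $\C^M$. It remains to extend $J$ to an embedding of $\PP^M$.

By \eqref{row}, the row space of $[I,J(\xi)]$ is that of $[I+\theta,\theta,x_1I,\ldots,x_KI]$. We subtract the second block from the first and reorder the blocks. This is a fixed linear automorphism of $\C^{p+q}$, and it turns the row space into
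\[ E(\xi)=\big\{\big((1,x)\otimes\omega,\ \omega\theta\big):\omega\in\C^{2k}\big\}\subset W\oplus\C^{2k},\qquad W:=\C^{K+1}\otimes\C^{2k}. \]
Here $\omega$ is a row vector.

Let $\xi_0$ be the homogenizing coordinate, and let $o\in\PP^M$ be the origin of $\C^M$. Let $\hat x$ and $\hat\chi$ be the homogenizations of $(1,x)$ and $\chi$, of degrees $d$ and $2d$. Then $[\hat x]:\PP^M\to\PP^K$ is a Veronese embedding. The components of $\hat\chi$ span a space containing $\xi_1^{2d},\ldots,\xi_M^{2d}$, so $\hat\chi$ vanishes only at $o$. Thus $\hat\theta:=\theta(\hat\chi)$ has constant rank $k$ on $\PP^M\smallsetminus\{o\}$, and $\mathcal N:=\{\omega:\omega\hat\theta=0\}$ is a holomorphic subbundle of rank $k$ there.

Near a given point of $\PP^M\smallsetminus\{o\}$, choose a constant complement $\mathcal N'$ of $\mathcal N$ in $\C^{2k}$. Where $\xi_0\ne0$ we have
\[ E=(\hat x\otimes\mathcal N)\ \oplus\ \big\{\big(\xi_0^d\,\hat x\otimes\omega,\ \omega\hat\theta\big):\omega\in\mathcal N'\big\}. \]
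The map $\omega\mapsto\omega\hat\theta$ is injective on $\mathcal N'$. So the right-hand side is a holomorphically varying $2k$-plane, also along $\xi_0=0$. Hence $J$ extends holomorphically to $\PP^M$. The same formula shows that
\[ E\cap W=\hat x\otimes\mathcal N\qquad\text{on }\PP^M\smallsetminus\{o\}. \]

The map $E\mapsto E\cap W$ is holomorphic on the locally closed submanifold of $G(p,q)$ where $\dim(E\cap W)=k$. The map $(\ell,\mathcal N)\mapsto\ell\otimes\mathcal N$ embeds the product of $\PP^K$ and the Grassmannian of $k$-planes in $\C^{2k}$. Since $[\hat x]$ is an embedding, $J$ is an injective immersion on $\PP^M\smallsetminus\{o\}$. Finally, $J$ is an immersion at $o$, and $o$ is the only point at which $E\subset W$. Therefore $J$ is an embedding.
\end{proof}

\begin{example}
For $M=d=1$ and $\Phi=0$ we get $x=z/\sqrt2$, $\chi=z^2/2$, $k=1$ and
\[ J(z)=\begin{bmatrix}0&0&z/\sqrt2&0\\ z^2/2&0&-z^3/(2\sqrt2)&z/\sqrt2\end{bmatrix}. \]
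The squared moduli of the entries add up to $|z|^2+|z|^4/4+|z|^6/8$. Those of the $2\times2$ minors add up to $|z|^4/4+|z|^6/8$. Hence $\det(I-JJ^*)=1-|z|^2$, as asserted.
\end{example}

\section{On the Zariski closures of isometrically embedded complex unit balls}
\subsection{Proof of Theorem \ref{T1}}
Theorem \ref{embed} produces holomorphic isometries in the following way.

\begin{proposition}\label{crit}
Let $Y\subset\PP^M$ be an irreducible projective variety of dimension $n$, and write $\xi=(z,v)\in\C^n\times\C^{M-n}$. Assume that:
\begin{enumerate}
\item $v=\Phi(z,v)$ on $Y\cap\C^M$ for some admissible $\Phi$ of degree $\le d$;
\item $\sigma(z)=(z,v(z))$ is a holomorphic map from a neighborhood of $\overline{\B^n}$ to $Y\cap\C^M$, with $\sigma(0)=0$.
\end{enumerate}
Let $J$ be as in Theorem \ref{embed}. Then $f:=J\circ\sigma$ belongs to $\HI_k(\B^n,\DI_{p,q})$, and $Y_f=J(Y)\cong Y$.
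\end{proposition}
\begin{proof}
We have $f(0)=0$. On $Y\cap\C^M$,
\[ 1-\|\xi\|^2+\|\Phi(\xi)\|^2=1-\|z\|^2-\|v\|^2+\|v\|^2=1-\|z\|^2. \]
So $f$ is a holomorphic isometry by Theorem \ref{embed}(3) and Lemma \ref{FE}. The $n$-dimensional manifold $\sigma(\B^n)$ is Zariski dense in $Y$, which gives $Y_f=J(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose an affine chart meeting $Y$, with coordinates
\[ (z_1,\ldots,z_n,y_1,\ldots,y_{M-n}) \]
ordered so that $z_1,\ldots,z_n$ are algebraically independent on $Y$. For each $i$, the closure of the image of $Y$ under $(z,y_i)$ is an irreducible hypersurface of degree $\le d$. Let $G_i(z,y_i)$ be its irreducible equation. It involves $y_i$, so $\partial G_i/\partial y_i$ does not vanish identically on $Y$. Move the origin to a point of $Y$ at which all these derivatives are nonzero.

Let $v_i$ be the linear part of $G_i$. Then $(z,v)$ is a system of linear coordinates, and $G_i=v_i-\Phi_i(z,v)$, where $\Phi$ has degree $\le d$ and no constant or linear terms. By the implicit function theorem, the solutions of $v=\Phi(z,v)$ near $0$ form the graph of a holomorphic map $v(z)$ on some ball $\|z\|<r$, with $v(0)=0$. This graph contains the germ of $Y$ at $0$ and has the same dimension. Hence it lies in $Y$.

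Now pass to the coordinates $\xi/\eta$, where $0<\eta<\min(1,r)$. The map $\Phi(\xi)$ is replaced by $\eta^{-1}\Phi(\eta\xi)$, whose norm $|\cdot|_2$ is at most $\eta|\Phi|_2$. The graph is now defined for $\|z\|<r/\eta$. For small $\eta$, Proposition \ref{crit} applies.
\end{proof}

\subsection{Prescribing the map on the closed ball}
For Theorems \ref{T2} and \ref{T3} we cannot rescale $z$. We use one step of Newton's method instead.

\begin{lemma}\label{Newton}
Let $V\subset\C^n\times\C^m$ be an irreducible affine variety of dimension $n$, with coordinates $(z,y)$. Let $w$ be a holomorphic map on a neighborhood of $\overline{\B^n}$ whose graph lies in the smooth locus of $V$. Then there are $\delta>0$, a polynomial map $\tilde w(z)$ with $\tilde w(0)=w(0)$, and an admissible $\Phi$, such that
\[ v:=\delta^{-1}\big(y-\tilde w(z)\big) \]
satisfies $v=\Phi(z,v)$ on $V$.
\end{lemma}
\begin{proof}
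Choose $1<R<R'<R''$ such that the hypothesis on $w$ holds on the ball $\|z\|<R''$. Let $G=(G_1,\ldots,G_s)^T$ generate the ideal of $V$. At a point of the graph, the kernel of $dG$ is the tangent space of $V$, which is the tangent space of the graph. Hence the $s\times m$ matrix
\[ A(z):=\frac{\partial G}{\partial y}(z,w(z)) \]
has rank $m$ for $\|z\|<R''$. Its maximal minors have no common zero, so by Cartan's Theorem B they generate the unit ideal in the ring of holomorphic functions on this ball. By Cramer's rule there is a holomorphic matrix $S(z)$ with $SA=I_m$.

Define
\[ \Phi_\delta(z,v):=v-\delta^{-1}S(z)\,G\big(z,w(z)+\delta v\big). \]
Since $G(z,w(z))=0$ and $SA=I_m$, Taylor's formula gives $\Phi_\delta=O(\delta\|v\|^2)$ uniformly for $\|z\|,\|v\|\le R'$ and $\delta\le1$. For $\nu\ge1$, let $\Phi_{\delta,\nu}$ be the polynomial map obtained by replacing $S$ and $w$ with their Taylor polynomials $S_\nu$ and $w_\nu$ of degree $\nu$ at $0$. Then $\Phi_{\delta,\nu}-\Phi_\delta=O(\|z\|^{\nu+1})$, so $\Phi_{\delta,\nu}$ has no constant or linear terms. For fixed $\delta$, we have $\Phi_{\delta,\nu}\to\Phi_\delta$ uniformly on $\|z\|,\|v\|\le R'$ as $\nu\to\infty$.

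Choose first $\delta$ small and then $\nu$ large. By \eqref{sup}, we obtain $|\Phi_{\delta,\nu}|_R<\varepsilon(R)$. Put $\tilde w=w_\nu$ and $\Phi=\Phi_{\delta,\nu}$. On $V$ we have $G(z,\tilde w(z)+\delta v)=G(z,y)=0$, and so $v=\Phi(z,v)$.
\end{proof}

Note that the functions $(z,v)$ generate the coordinate ring of $V$, and that they vanish at the point $(0,w(0))$.

\begin{proof}[Proof of Theorem \ref{T2}]
The variety $V=\pi^{-1}(\C^n)$ is affine. Embed it in some $\C^n\times\C^m$ so that $\pi$ becomes the first projection. Lemma \ref{Newton} gives generators $(z,v)$ of $\C[V]$, vanishing at $\sigma(0)$, with $v=\Phi(z,v)$ on $V$ and $|\Phi|_R<\varepsilon(R)$ for some $R>1$.

We enlarge this system of coordinates so that it embeds $Y$. Let $s_0$ be the section of the ample line bundle $\pi^*\mathcal O(1)$ defining $Y\smallsetminus V$. The ring $\C[V]$ is the increasing union of the spaces
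\[ W_e:=s_0^{-e}H^0(Y,\pi^*\mathcal O(e)). \]
Fix $e$ so that $\pi^*\mathcal O(e)$ is very ample and $W_e$ contains all $z_i$ and $v_i$. Write the elements of a basis of $W_e$ as polynomials in $(z,v)$ and delete their constant and linear terms. This gives a polynomial map $Q(z,v)$. Put $v'=\eta Q(z,v)$ with $\eta>0$.

The functions $1,z,v,v'$ span $W_e$. So they define an embedding $Y\subset\PP^M$ with $Y\cap\C^M=V$. On $V$ we have $(v,v')=(\Phi,\eta Q)(z,v)$, and
\[ |(\Phi,\eta Q)|_R^2=|\Phi|_R^2+\eta^2|Q|_R^2<\varepsilon(R)^2 \]
for small $\eta$. Proposition \ref{crit} now yields an embedding $j_0:Y\hookrightarrow G(2k_0,q_0)$ with $j_0\circ\sigma\in\HI_{k_0}(\B^n,\DI_{2k_0,q_0})$, where $q_0\ge k_0$.

Let $k\ge k_0$. The block sum of $j_0$ and $k-k_0$ copies of $\pi$ embeds $Y$ in $G(k+k_0,\,q_0+n(k-k_0))$. Its composition with $\sigma$ is a holomorphic isometry with isometric constant $k$. Adjoining zero rows and columns proves the theorem with $c=q_0$.
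\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to prove that (1) implies (2), together with the last assertion. Restrict $u$ to a ball slightly larger than $\B^n$, and let $V_0\subset\C^n\times\C^l$ be the Zariski closure of its graph. This is an irreducible variety of dimension $n$.

As in \cite{AM65}, we pass to the normalization $V\to V_0$, which is again affine. Analytically, $V$ is locally the disjoint union of the normalizations of the local branches of $V_0$. At each of its points, the graph of $u$ is a smooth local branch of $V_0$. Hence the graph lifts holomorphically to the smooth locus of $V$. Embed $V$ in some $\C^n\times\C^m$ using generators of $\C[V]$ that begin with the coordinates of $\C^n\times\C^l$. The lift is then the graph of a holomorphic map $w$ whose first $l$ components are those of $u$.

Apply Lemma \ref{Newton}, and let $Y$ be the projective closure of $V$ in the coordinates $\xi=(z,v)$. Choose $d\ge\max(1,\deg\Phi,\deg\tilde w)$, and let $f=J\circ\sigma$ be given by Proposition \ref{crit}. The map $w=\tilde w(z)+\delta v$ is a polynomial of degree $\le d$ in $\xi\circ\sigma$. By Theorem \ref{embed}(2), it is an affine function of the entries of $f$, and hence so is $u$. Moreover, the entries of $f$ generate the same field as $\xi\circ\sigma$. This field is $\sigma^*\C(V)=\C(z,u)$.
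\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A compact Riemann surface of genus $\gamma$ embeds in $\PP^{\gamma+1}$ with degree $2\gamma+1$. So (1) follows from Theorem \ref{T1}.

For (2), Riemann's existence theorem provides an algebraic function of $z_1$ with the given monodromy group. After a translation and a dilation of $z_1$, one of its branches $u$ is holomorphic on a neighborhood of $\overline{\B^n}$. Adjoining the independent variables $z_2,\ldots,z_n$ does not change the monodromy group. Theorem \ref{T3} gives a holomorphic isometry $f$ with $\C(f)=\C(z,u)$, which has the same monodromy group as $u$.
\end{proof}

\section{On holomorphic isometries of the Poincar\'e disk with boundary singularities}
For a domain $U\subset\PP^1$, let $\mathcal A(U)$ be the field of algebraic functions that are single-valued and meromorphic on $U$. We will reduce Theorem \ref{T4} to Theorem \ref{T3} by means of Mok's root embeddings and the following lemma, which is in the spirit of patching in Galois theory.

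\begin{lemma}\label{patch}
Let $U_1,\ldots,U_s\subset\C$ be convex open sets with nonempty intersection $U$. Then the field $\mathcal A(U)$ is generated by the restrictions of $\mathcal A(U_1),\ldots,\mathcal A(U_s)$.
\end{lemma}
\begin{proof}
Let $u\in\mathcal A(U)$, and let $B\subset\C$ be a finite set containing the finite branch points of all branches of $u$. Choose $o\in U\smallsetminus B$ not lying on a line through two points of $B$. For $b\in B$, let $\gamma_b$ be the loop that follows the segment from $o$ towards $b$, circles $b$ and returns. These loops freely generate $\pi_1(\C\smallsetminus B,o)$. If $U'\ni o$ is convex and open, those with $b\in U'$ generate the image of $\pi_1(U'\smallsetminus B,o)$.

Let $\mathcal L$ be the field of algebraic germs at $o$ all of whose branches are unramified over $\C\smallsetminus B$. By Riemann's existence theorem, $\mathcal L$ is Galois over the field of rational functions. Its Galois group is the free profinite group $\Gamma$ on the $\gamma_b$ (see \cite[Chapter 3]{Sz09}). For $A\subset B$, let $\Gamma_A$ be the closed subgroup generated by the $\gamma_b$ with $b\in A$. For $U'$ as above, the fixed field of $\Gamma_{B\cap U'}$ is $\mathcal L\cap\mathcal A(U')$.

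Let $r_A:\Gamma\to\Gamma_A$ be the continuous retraction that kills the other generators. Then $r_Ar_{A'}=r_{A\cap A'}$, and so $\Gamma_A\cap\Gamma_{A'}=\Gamma_{A\cap A'}$. In particular, $\bigcap_i\Gamma_{B\cap U_i}=\Gamma_{B\cap U}$. By the Galois correspondence, the compositum of the fields $\mathcal L\cap\mathcal A(U_i)$ is $\mathcal L\cap\mathcal A(U)$. This field contains $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mathcal I$ be the set of functions lying in $\C(f)$ for some holomorphic isometry $f$ of $\Delta$ into a type-$\mathrm I$ domain. Taking block sums shows that $\mathcal I$ is a field. We must prove that $\mathcal A(\Delta)\subset\mathcal I$.

After clearing poles by a polynomial, Theorem \ref{T3} gives the following fact. It is invariant under M\"obius transformations, so we state it for any open round disk $H\subset\PP^1$ with its Poincar\'e metric $g_H$.
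\begin{quote}
$(*)$ Finitely many algebraic functions that are meromorphic near $\overline H$ all lie in $\C(F)$ for one holomorphic isometry $F$ of $H$ into a type-$\mathrm I$ domain.
\end{quote}

\emph{Step 1: reduction to one boundary singularity.} Let $u\in\mathcal A(\Delta)$, and let $b_1,\ldots,b_s$ be the points of $\partial\Delta$ at which some branch of $u$ is ramified. If there are none, then $u\in\mathcal I$ by $(*)$. Otherwise put
\[ U_i=\{z:|z|<1+\eta,\ \mathrm{Re}(\overline{b_i}z)<1\}. \]
For small $\eta>0$, the convex set $U=\bigcap_iU_i$ contains $\Delta$ and contains no branch point outside $\Delta$. Hence $u\in\mathcal A(U)$. Each $U_i$ contains $\overline\Delta\smallsetminus\{b_i\}$. By Lemma \ref{patch}, it suffices to treat a function that is meromorphic near the closed disk except at one boundary point.

\emph{Step 2: removal of the singularity.} Replace $\Delta$ by the upper half-plane $H$, with the exceptional point at $0$. Let $\nu\ge2$ be a multiple of the ramification index of $u$ at $0$. The map $t=z^{1/\nu}$ sends $H$ onto the sector $\Sigma=\{0<\arg t<\pi/\nu\}$. By the Puiseux expansion at $0$, the algebraic function $\tilde u(t)=u(t^\nu)$ is meromorphic near the closure $\overline\Sigma\subset\PP^1$.

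For $0\le j\le\nu-1$, the half-plane
\[ H_j=\{t:\mathrm{Im}(e^{\sqrt{-1}\,j\pi/\nu}t)>0\} \]
contains $\Sigma$. We have $\overline{H_0}\cap\overline{H_{\nu-1}}=\overline\Sigma$, while $\overline{H_0}\cup\overline{H_{\nu-1}}\ne\PP^1$. In a suitable M\"obius coordinate, $\overline{H_0}$ and $\overline{H_{\nu-1}}$ are therefore closed disks in $\C$. Apply Lemma \ref{patch} to slightly larger open disks. It shows that $\tilde u$ is a rational function of finitely many algebraic functions, each meromorphic near $\overline{H_0}$ or near $\overline{H_{\nu-1}}$.

By $(*)$, there are holomorphic isometries $F_0$ of $H_0$ and $F_{\nu-1}$ of $H_{\nu-1}$ whose components together generate a field containing $\tilde u$ on $\Sigma$. For the other indices $j$, let $F_j$ be a biholomorphism of $H_j$ onto $\Delta$. Replacing each $F_j$ by a block sum of copies of itself, we may assume that all the $F_j$ have the same isometric constant $k$.

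Finally, the identity $\sum_{j=0}^{\nu-1}\sin^{-2}((\phi+j\pi)/\nu)=\nu^2\sin^{-2}\phi$ shows that the pull-back of $\sum_jg_{H_j}$ under $t=z^{1/\nu}$ is $g_H$. This is Mok's $\nu$-th root embedding \cite{Mk12}. Hence
\[ f(z):=F_0(z^{1/\nu})\oplus\cdots\oplus F_{\nu-1}(z^{1/\nu}) \]
is a holomorphic isometry of $H$ with isometric constant $k$, and $u\in\C(f)$.
\end{proof}

\begin{remark}\text{}
\begin{enumerate}
\item The proof of Theorem \ref{T4} uses root embeddings, which are available only for the disk. We do not know whether the theorem holds on $\B^n$ for $n\ge2$ without the boundary hypothesis of Theorem \ref{T3}.
\item We do not know whether the isometric constant in Theorem \ref{T1} can be bounded in terms of $n$ alone.
\end{enumerate}
\end{remark}

\end{document}
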